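# PAINLEVÉ PROPERTY, INVARIANT VOLUME, AND TAU FUNCTIONS

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

**0.1. Three features of the Painlevé equations.** This paper concerns algebraic differential systems of arbitrary order $n$,

$$\frac{dx_i}{dt}=F_i(t,x_1,\dots ,x_n),\qquad i=1,\dots ,n, \tag{0.1}$$

whose solutions have no movable singularities other than poles. The six equations of Painlevé and Gambier are the basic examples. They share three features of which the defining property says nothing.

*a. They are Hamiltonian.* Manin [M] made this his definition of the sixth equation PVI: it is the null-foliation of a closed 2-form on an algebraic phase space.

*b. Their spaces of initial conditions are complements of anticanonical divisors on rational surfaces.* This was found by Okamoto [O1]. Sakai [Sa] and Saito–Takebe–Terajima [STT] took it as an axiom and recovered the equations from it.

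*c. Their solutions are quotients of holomorphic tau functions, which again satisfy algebraic differential equations.* See [O2], [JMU].

All three features were observed on equations which had already been written down. In arbitrary order no list of equations is available. The standard examples come from isomonodromic deformations and inherit their structure from the linear problem ([JMU], [Ol], [IIS]). Manin proposed to extend his picture to these examples.

I ask here how much of this picture is forced by the Painlevé property, when neither a linear problem nor a Hamiltonian is given. I impose two conditions at infinity, both satisfied by Okamoto's space for PVI. Under these conditions, *an irreducible system of any order has a rationally connected space of initial conditions, carrying a unique invariant volume form*. One of the two conditions alone yields tau functions. Their logarithms satisfy inhomogeneous linear equations with rational right hand sides, of the same shape as Manin's $\mu$-equations for abelian integrals. I know of no earlier derivation of either structure in arbitrary order.

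**0.2. The setting and the main theorem.** We work over $\mathbf C$.

a. Let $B$ be a smooth affine curve, and $t$ a function on it such that $dt$ has no zeroes. A *system of order* $n$ consists of a smooth projective morphism $X\to B$ with connected fibers of dimension $n$, a reduced divisor $D\subset X$ containing no fiber, and a regular algebraic vector field $v$ on $M:=X\setminus D$ with $v(t)=1$.

b. Fix a relatively compact coordinate disc $\Delta\subset B$. The system has the (geometric) *Painlevé property* if the solution through any point of $M$ lying over $\Delta$ extends to a holomorphic section $\Delta\to M$; cf. [O1], [IIS]. The flow then defines biholomorphic maps $\varphi_{s,t}:M_s\to M_t$. In terms of (0.1), the poles of solutions have become points of $M$.

c. Let $\delta$ be the norm of the canonical section of $\mathcal O(D)$ in a smooth metric. It measures the distance to $D$. The system is *moderate* if it has the Painlevé property and, for some $c,N>0$,

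$$\delta(\varphi_{s,t}x)\ \ge\ c\,\delta(x)^N\qquad (s,t\in\Delta,\ x\in M_s). \tag{0.2}$$

d. The system has *nef boundary* if $D$ supports a nonzero effective divisor $P$ which is nef on the generic fiber. For $n=2$ this fails only when the intersection matrix of $D_t$ is negative definite.

e. A *distribution* is a space $\mathcal G$ of meromorphic vector fields tangent to the fibers, linear over meromorphic functions. It is a *foliation* if $[\mathcal G,\mathcal G]\subset\mathcal G$, and *invariant* if $[v,\mathcal G]\subset\mathcal G$.

**0.2.1. Definition.** *A system is primitive if there is no disc $\Delta'\subset\Delta$ such that $X|_{\Delta'}$ carries an invariant foliation of rank $r$ with $0<r<n$.*

Thus a primitive system cannot be split into two systems of lower order by a foliation which is rational in $x$ and analytic in $t$. This is our notion of irreducibility. It holds for PI, and for PVI outside the Picard class, since their Galois groupoids consist of all area preserving transformations ([Ca], [CL]).

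**0.2.2. Theorem.** *Consider a primitive moderate system of order $n\ge2$ with nef boundary. Then:*

*a). The fibers $X_t$ are rationally connected, and every regular function on $M$ comes from $B$.*

*b). For some $a\ge1$ there is a nonzero algebraic section $\eta\in H^0(M,K_{M/B}^{\otimes a})$. It is unique up to a factor from $\mathbf C(B)$, and*

$$L_v\eta=b\,\eta,\qquad b\in\mathbf C(B). \tag{0.3}$$

*c). On the geometric generic fiber, $-K\sim_{\mathbf Q}\rho P-R$, where $\rho>0$ is rational, $R$ is an effective $\mathbf Q$-divisor of numerical dimension zero, and each component of $R$ either lies in $D$ or is invariant under $v$.*

Put $\mathrm{vol}:=(e^{-\int b\,dt}\eta)^{1/a}$. By (0.3), the $n$-form

$$\Theta:=i_v(dt\wedge\mathrm{vol}) \tag{0.4}$$

is closed, and the system is its null-foliation. For PVI this is Manin's 2-form. In the coordinates (0.1), the theorem provides a Jacobi last multiplier, some power of which is rational in $x$. Statement c) is the anticanonical axiom of [Sa] and [STT], up to the rigid term $R$. That term cannot be omitted, since it appears whenever one blows up an invariant subvariety.

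**0.3. Plan of the paper.** In §1 I construct tau functions for all moderate systems and explain where the conditions 0.2c, d come from. The other two sections do not depend on it.

In §2 I attach to a primitive moderate system a movable curve class orthogonal to $D$, and determine the slopes of the tangent bundle with respect to it. The use of such slopes for foliations goes back to [BM] and [CP].

In §3 these slopes are combined with Mori theory to prove Theorem 0.2.2. One step, the uniruledness of $X_t$, uses the recent preprint [OA]. That step is not needed when $X_t$ is rational, in particular when the $F_i$ in (0.1) are rational in $x$.

**0.4. Further problems.** The theorem falls short of the full analogue of 0.1a in two respects.

a. I expect that $\mathrm{vol}$ is always a power of an invariant symplectic form, so that primitive systems of this kind have even order. I do not prove this for $n>2$.

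b. Moderate growth and nef boundary are hypotheses. I expect that every primitive system with the Painlevé property satisfies them on a suitable model, but I do not prove this either.

## §1. Moderate growth and tau functions

**1.1. Theorem.** *Consider a moderate system and a very ample line bundle $L$ on $X$. There exist an operator*

$$\mathcal L=\sum_{j=1}^{r}a_j\frac{d^j}{dt^j},\qquad a_j\in\mathcal O(B),\quad a_r\neq0,$$

*and, for each nonzero section $\sigma$ of $L$, a function $R_\sigma$ regular on $M\setminus\{\sigma=0\}$, with the following property. For any solution $\gamma$ over a disc where $a_r$ has no zeroes, $\gamma^*L$ has a holomorphic frame $e$ such that the holomorphic functions $\tau_\sigma:=\gamma^*\sigma/e$ satisfy*

$$\mathcal L\,\log\tau_\sigma=\gamma^*R_\sigma \tag{1.1}$$

*whenever $\tau_\sigma\not\equiv0$.*

Along a solution, the coordinate $\sigma/\sigma'$ equals $\tau_\sigma/\tau_{\sigma'}$. The functions $R_\sigma,vR_\sigma,\dots ,v^nR_\sigma$ are algebraically dependent over $\mathbf C(B)$. Hence $\tau_\sigma$ satisfies an algebraic differential equation which does not depend on $\gamma$. For Okamoto's tau functions, $\mathcal L=d/dt$ and $R_\sigma$ is the Hamiltonian. For the Weierstrass sigma function, $\mathcal L=d^2/dt^2$ and $R_\sigma=-\wp$.

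Choose algebraic frames $e_i$ of $L$ on an affine cover of $X$, with $e_j=g_{ij}e_i$. The obstructions to (1.1) are the algebraic cohomology classes

$$c_m:=\bigl(v^{m+1}\log g_{ij}\bigr)\in H^1(M,\mathcal O_M),\qquad m\ge0 .$$

We will show that they are linearly dependent.

Give $L$ a Fubini–Study metric. Put $h_i=\log\|e_i\|^2$, so that $\omega=-i\partial\bar\partial h_i$ is a Kähler form. Fix a point of $\Delta$ and call it $t=0$. Put $\varphi_t=\varphi_{0,t}$ and $\Phi(x,t)=\varphi_t(x)$. For any smooth function $F$ we have $\partial_t(F\circ\Phi)=(vF)\circ\Phi$.

The local functions $\psi=h_i\circ\Phi$ on $M_0\times\Delta$ differ by pluriharmonic ones. Therefore

$$\theta:=\bar\partial_x\partial_t\psi,\qquad q:=\partial_{\bar t}\partial_t\psi$$

are globally defined, and

$$\partial_{\bar t}\theta=\bar\partial_xq,\qquad \partial_t\partial_{\bar t}\,\varphi_t^*\omega=-i\partial_x\bar\partial_xq. \tag{1.2}$$

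The function $q$ is a constant multiple of $|v|_\omega^2\circ\Phi$. By (0.2), each $\partial_t^jq$ is bounded by a power of $1/\delta(x)$.

**1.2. Lemma.** *For a small closed disc $\Delta_0$ around $0$ and some $N_1$,*

$$\int_{\Delta_0}\int_{M_0}\delta^{N_1}\,\varphi_t^*\omega\wedge\omega^{n-1}\,dA(t)<\infty .$$

**Proof.** Take a smooth radial function $\chi_1\ge0$ of total mass one, positive on $\Delta_0$ and with compact support in $\Delta$. There is an integrable function $G$ with compact support in $\Delta$ such that $\partial_t\partial_{\bar t}G$ equals $\chi_1$ minus the Dirac mass at $0$. By (1.2),

$$\int\chi_1\,\varphi_t^*\omega\,dA=\omega-i\partial\bar\partial u,\qquad u:=\int Gq\,dA=O(\delta^{-N_2}).$$

Multiply by $\omega^{n-1}$ and by a cutoff function equal to $0$ for $\delta<\epsilon$ and to $1$ for $\delta>2\epsilon$, whose second derivatives are $O(\epsilon^{-2})$. Integration by parts shows that the mass of the left hand side on $\{\delta>2\epsilon\}$ is $O(\epsilon^{-N_2-2})$. Summing over dyadic $\epsilon$ gives the claim with $N_1=N_2+3$.

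**1.3. Proposition.** *The restrictions of the $c_m$ span a finite-dimensional subspace of $H^1(M_0,\mathcal O)$.*

**Proof.** We have $H^1(M_0,\mathcal O)=\varinjlim_\ell H^1(X_0,\mathcal O(\ell D))$, and the latter groups can be computed analytically. Since $v^{m+1}(h_j-h_i)=v^{m+1}\log g_{ij}$, the Dolbeault representative of $c_m$ is, up to sign, $\partial_t^m\theta|_{t=0}$.

Let $\chi(t)$ be a cutoff function supported in $\Delta_0$ and equal to $1$ near $0$. Apply the Cauchy–Pompeiu formula to $\partial_t^m(\chi\theta)$. Using (1.2) and integrating by parts, we get

$$\partial_t^m\theta|_{t=0}=\theta_m+\bar\partial u_m, \tag{1.3}$$

where

$$\theta_m=-\frac{m!}{\pi}\int\frac{\partial_{\bar t}\chi}{t^{m+1}}\,\theta\,dA,\qquad u_m=-\frac1\pi\int\frac{\partial_t^m(\chi q)}{t}\,dA .$$

The function $u_m$ is bounded by a power of $1/\delta$ depending on $m$. On the other hand, $\theta$ is the pullback by $\varphi_t$ of the form $\bar\partial(vh_i)$. Hence (0.2) gives

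$$|\theta|^2\le C\delta^{-N_3}\,\mathrm{tr}_\omega\,\varphi_t^*\omega .$$

By Lemma 1.2 there is an $\ell_0$, *independent of $m$*, such that $\theta_m$ is square integrable as a form with values in $\mathcal O(\ell_0D)$.

A $\bar\partial$-equation between square integrable forms which holds outside an analytic set holds everywhere ([De], Lemma VIII.7.3). Hence $\theta_m$ defines a class in $H^1(X_0,\mathcal O(\ell_0D))$. For the same reason, (1.3) holds on $X_0$ with values in $\mathcal O(\ell D)$ for large $\ell$. So all the $c_m$ lie in the image of the finite-dimensional space $H^1(X_0,\mathcal O(\ell_0D))$.

**1.4. Proof of Theorem 1.1.** The algebraic data are defined over a countable field. Apply Proposition 1.3 at a point of $\Delta$ which is generic over this field. By flat base change, the $c_m$ are linearly dependent over $\mathbf C(B)$. Clearing denominators, we get a relation $\sum a_jc_{j-1}=0$ in $H^1(M,\mathcal O_M)$.

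Write $\mathcal L$ also for the operator $\sum a_jv^j$. Then $\mathcal L\log g_{ij}=f_j-f_i$ with regular functions $f_i$. If $\sigma=\sigma_ie_i$, the expressions $\mathcal L\log\sigma_i+f_i$ agree on overlaps. They define $R_\sigma$.

Now take any holomorphic frame $e'$ of $\gamma^*L$. The expressions $\mathcal L\log(e_i/e')-\gamma^*f_i$ glue to a holomorphic function on the disc. Write it as $\mathcal Lw$ with $w$ holomorphic, and put $e=e^we'$. Then $\mathcal L\log(e_i/e)=\gamma^*f_i$, and (1.1) follows.

**1.5. Systems with an integrable limit.** Here is the usual source of the conditions 0.2c, d.

Suppose that $M=\mathcal X\setminus\mathcal D$, where $\mathcal X$ is an orbifold, smooth over $B$ with projective coarse space, and $\mathcal D$ is a divisor smooth over $B$. Suppose that for a local equation $s$ of $\mathcal D$, the field $sv$ is regular and tangent to $\mathcal D$. The leading part of $v$ is then a homogeneous vector field on the punctured normal bundle of $\mathcal D$. It is the limit system of Painlevé's $\alpha$-method. Assume that it has first integrals $H_1,\dots ,H_p\in H^0(\mathcal D,\mathcal O(d\mathcal D))$, $d>0$, without common zeroes.

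Then $\mathcal O(\mathcal D)|_{\mathcal D}$ is semiample, so $\mathcal D$ is nef on the fibers. Define $\delta$ by a smooth metric extending the one given by the $H_i$. The function $sv(\log\delta^2)$ is smooth and vanishes on $\mathcal D$, so $v(\log\delta^2)$ is bounded over $\Delta$. This gives the Painlevé property and (0.2) with $N=1$. Both 0.2c and 0.2d persist on a resolution of the coarse space.

For PVI, one obtains $\mathcal X$ by contracting the four outer components of Okamoto's divisor. In Manin's coordinates the limit is the free motion $z''=0$ on an elliptic curve modulo $\pm1$, with the integral $(z')^2$. For isomonodromic systems the corresponding limits are Hitchin systems; cf. [Ol].

## §2. Slopes of the tangent bundle

In this section the system is primitive and moderate, and $n\ge2$.

**2.1. Proposition.** *For $t_0\in\Delta$ and $a\ge1$, the space of algebraic sections $H^0(M_{t_0},K^{\otimes a})$ has dimension at most one.*

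**Proof.** Transport such a section $\eta$ by the flow. We get a holomorphic section $\tilde\eta$ of $K_{M/B}^{\otimes a}$ over $\Delta$ with $L_v\tilde\eta=0$. By (0.2) and a change of variables,

$$\int_{M_t}\delta^{N\ell}|\tilde\eta|^{2/a}\ \le\ c^{-\ell}\int_{M_{t_0}}\delta^{\ell}|\eta|^{2/a}.$$

The right hand side is finite for large $\ell$. Integrate over $t$ and apply the mean value inequality on balls of radius comparable to $\delta$. It follows that $\tilde\eta$ is locally bounded by a power of $1/\delta$. Hence it is meromorphic on $X|_\Delta$.

Two independent sections would thus give a meromorphic first integral $\tilde\eta_1/\tilde\eta_2$, nonconstant on the fibers. Its level sets form an invariant foliation of rank $n-1$, contrary to primitivity.

This is the only use of (0.2) in the proof of Theorem 0.2.2.

**2.2. The generic fiber.** Let $k$ be an algebraic closure of $\mathbf C(B)$. *From now on $X,D,M,P$ denote the fibers over $k$*, and $T,\Omega_X,K$ refer to $X/k$. Since $k$ is abstractly isomorphic to $\mathbf C$, theorems on complex projective varieties apply to $X$.

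The field $v$ extends to a derivation of $k(X)$ which preserves $k$ and all local rings of $M$. The Lie derivative $\nabla:=L_v$ acts on tensors and preserves regularity at points of $M$. Any finite set of elements of $k$ can be viewed as holomorphic functions on a small disc in $\Delta$. In particular, there are no invariant foliations of rank $0<r<n$ over $k$.

A real curve class $\alpha$ on a smooth projective variety is *movable* if it is nonnegative on effective divisors. A nonzero movable class is positive on big divisors. For a torsion free sheaf put $\deg\mathcal E=\alpha\cdot c_1(\mathcal E)$ and $\mu(\mathcal E)=\deg\mathcal E/\mathrm{rk}\,\mathcal E$. Let $\mu_{\max}(\mathcal E)$ be the supremum of the slopes of its nonzero subsheaves.

I use three facts from [GKP], §§2 and 4. This supremum is attained. Harder–Narasimhan filtrations exist. Tensor products of semistable sheaves are semistable modulo torsion, so that

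$$\mu_{\max}(\mathcal E\otimes\mathcal F/\text{torsion})=\mu_{\max}(\mathcal E)+\mu_{\max}(\mathcal F). \tag{2.1}$$

**2.3. Lemma.** *There is a nonzero movable class $\alpha$ on $X$ with $\alpha\cdot D=0$ and $\alpha\cdot K\le0$.*

**Proof.** By Proposition 2.1 and semicontinuity, $K+mD$ is not big for any $m\geq 1$. Hence there are movable classes $\alpha_m$ of norm one with $\alpha_m\cdot(K+mD)\le0$. Then $0\le\alpha_m\cdot D\le-\alpha_m\cdot K/m$, and any limit point of the $\alpha_m$ will do.

We fix such an $\alpha$. Slopes on $X$ are taken with respect to it. Note that it vanishes on every component of $D$.

**2.4. Lemma.** *Let $Z$ be an effective divisor with $\alpha\cdot Z=0$. Then every function regular on $M\setminus Z$ belongs to $k$.*

**Proof.** Let $f\notin k$ be such a function. All the $v^jf$ are regular on $M\setminus Z$. Their differentials span a $\nabla$-stable space of rational 1-forms, of some dimension $r\ge1$. If $r=n$, then $D+Z$ is big, which contradicts $\alpha\cdot(D+Z)=0$. If $r<n$, the annihilator of this space is an invariant foliation of rank $n-r$, which contradicts primitivity.

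For a distribution $\mathcal G$, let

$$\mathrm{Ch}(\mathcal G):=\{\xi\in\mathcal G\mid[\xi,\mathcal G]\subset\mathcal G\}$$

be its characteristic distribution. It is the kernel of a linear map $\mathcal G\to\mathrm{Hom}(\mathcal G,T/\mathcal G)$, and by the Jacobi identity it is a foliation.

In general the flow carries an algebraic distribution on one fiber to transcendental ones on the others. The next proof shows that a distribution of maximal slope stays algebraic.

**2.5. Proposition.** *Let $\mathcal G\subset T$ be a saturated subsheaf of rank $r$, $0<r<n$, with $\mu(\mathcal G)=\mu_{\max}(T)$. Then $\mathrm{Ch}(\mathcal G)=0$.*

**Proof.** Consider the line bundle $\Lambda=\det\mathcal G\subset\wedge^rT$ and a local generator $s$ of it. Let $\mathcal W\subset\wedge^rT$ be the saturated subsheaf generically spanned by all the $\nabla^js$, and let $\ell$ be its rank. By (2.1),

$$\deg\mathcal W\le\ell r\,\mu_{\max}(T)=\ell\deg\Lambda. \tag{2.2}$$

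The Wronskian $s\wedge\nabla s\wedge\dots\wedge\nabla^{\ell-1}s$ is nonzero, and it is multiplied by $h^\ell$ when $s$ is replaced by $hs$. So it defines a rational section of $\Lambda^{-\ell}\otimes\det\mathcal W$, regular on $M$. Let $Z$ be the closure of its divisor of zeroes in $M$. From (2.2) and $\alpha\cdot D=0$ we get $\alpha\cdot Z=0$.

By Cramer's rule, $\nabla^\ell s=\sum_{j<\ell}b_j\nabla^js$, where the $b_j$ are regular at those points of $M\setminus Z$ at which $s$ generates $\Lambda$. We apply the classical normalization which removes the subleading coefficient. Put

$$u=-b_{\ell-1}/\ell,\qquad s_j=(\nabla+u)^js .$$

When $s$ is replaced by $hs$, the function $u$ becomes $u-v(h)/h$, and $s_j$ becomes $hs_j$. Therefore the coefficients in

$$s_\ell=\sum_{j<\ell}a_js_j$$

do not depend on $s$, and they are regular on the whole of $M\setminus Z$. By Lemma 2.4, $a_j\in k$.

Fix one $s$, and choose a general point $t_0\in\Delta$. On a small disc $\Delta'$ around it, solve the linear system

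$$\frac{dz_j}{dt}+z_{j-1}+a_jz_{\ell-1}=0\quad(0\le j<\ell,\ z_{-1}=0),\qquad z(t_0)=(1,0,\dots ,0).$$

The meromorphic $r$-vector $e=\sum z_js_j$ on the family over $\Delta'$ satisfies $\nabla e=-ue$. So the line spanned by $e$ is preserved by the flow. On the fiber over $t_0$ it is the line $\det\mathcal G$. Hence $e$ is decomposable, and it defines an invariant meromorphic distribution $\tilde{\mathcal G}$, namely the transport of $\mathcal G_{t_0}$.

Now $\mathrm{Ch}(\tilde{\mathcal G})$ is an invariant foliation. It has the same rank as $\mathrm{Ch}(\mathcal G)$, and this rank is less than $n$. By primitivity it is zero.

Let $p:W\to X$ be a birational morphism and $f:W\to Y$ a surjective morphism, with $W,Y$ smooth and projective. Define a movable class $\beta$ on $Y$ by

$$\beta\cdot Z:=\alpha\cdot p_*f^*Z. \tag{2.3}$$

**2.6. Theorem.** *a). The bundle $T$ is semistable, of slope $\ge0$.*

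*b). If $0<\dim Y<n$, then $\mu_{\max}(\Omega_Y)<0$ with respect to $\beta$.*

**Proof.** a). We have $\deg T=-\alpha\cdot K\ge0$. Suppose that the maximal destabilizing subsheaf $\mathcal G$ differs from $T$. Then $\mu(\mathcal G)>0$, and $\mathcal G\otimes\mathcal G$ is semistable modulo torsion, of slope $2\mu(\mathcal G)>\mu_{\max}(T/\mathcal G)$. So the map $\mathcal G\otimes\mathcal G\to T/\mathcal G$ induced by the bracket vanishes. Then $\mathrm{Ch}(\mathcal G)=\mathcal G$, which contradicts Proposition 2.5.

b). Suppose that $\mathcal S\subset\Omega_Y$ is a nonzero subsheaf of degree $\ge0$. Let $\mathcal S_X\subset\Omega_X$ be the saturated subsheaf generically equal to its pullback. Pulling back forms gives a nonzero map $\mathcal O(p_*f^*\det\mathcal S)\to\det\mathcal S_X$. Hence $\deg\mathcal S_X\ge0$.

The annihilator $\mathcal G\subset T$ of $\mathcal S_X$ has rank strictly between $0$ and $n$, and

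$$\deg\mathcal G=\deg T+\deg\mathcal S_X\ \ge\ \deg T\ \ge\ 0 .$$

By a), $\mu(\mathcal G)=\mu_{\max}(T)$. But all vector fields tangent to the fibers of $f$ belong to $\mathrm{Ch}(\mathcal G)$. This again contradicts Proposition 2.5.

## §3. The invariant volume

**3.1. Birational geometry.** We keep the notation of §2. The following results on smooth projective varieties will be used.

i). $X$ is uniruled if and only if $K$ is not pseudo-effective [BDPP]. If $X$ is uniruled but not rationally connected, it has a dominant rational map to a smooth projective $Y$ with $0<\dim Y<n$ and $K_Y$ pseudo-effective ([GHS], [BDPP]).

ii). A pseudo-effective $\mathbf Q$-divisor $E$ has a negative part $N_\sigma(E)$. This is an effective real divisor with numerically independent components, and it vanishes if $E$ is nef. The numerical dimension $\kappa_\sigma(E)$ is zero exactly when $E\equiv N_\sigma(E)$. For integral $E$, this holds if $h^0(mE+A)$ is bounded in $m$ for every ample $A$. Adding a pseudo-effective divisor does not decrease $\kappa_\sigma$. See [N], III.1, V.1 and V.2.

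iii). If $(X,\Gamma)$ is klt and $K+\Gamma$ is not pseudo-effective, some $(K+\Gamma)$-minimal model program ends with a Mori fiber space ([BCHM], Corollary 1.3.3).

iv). Fano varieties of a given dimension with $\frac12$-log canonical singularities form a bounded family ([Bi], Theorem 1.1).

v). If $(X,\Gamma)$ is klt with rational boundary and $K+\Gamma$ is pseudo-effective, then the pair has a good minimal model [OA]. In particular $\kappa(K+\Gamma)=\kappa_\sigma(K+\Gamma)$.

Below, a prime denotes the image of a divisor on $X'$.

**3.2. Lemma.** *There is a constant $c(n)$ with the following property. Let $P$ be nef and effective, and let $\lambda>0$ be a rational number such that $K+\lambda P$ is not pseudo-effective. Then there exist a birational map $X\dashrightarrow X'$ extracting no divisors, a Mori fiber space $X'\to Y'$, and a covering family of curves $C$ in its fibers, whose general member lies in the smooth locus of $X'$, such that*

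$$0<-K'\cdot C\le c(n),\qquad (K'+\lambda P')\cdot C<0. \tag{3.1}$$

**Proof.** Choose an ample $\mathbf Q$-divisor $A$ so small that $K+\lambda P+A$ is not pseudo-effective. Since $\lambda P+A$ is ample, it is $\mathbf Q$-linearly equivalent to a boundary $\Gamma$ such that $(X,\Gamma)$ is $\frac12$-log canonical. Apply 3.1 iii).

Discrepancies do not decrease in the program, so the general fiber of $X'\to Y'$ is a $\frac12$-log canonical Fano variety. By 3.1 iv), it is covered by complete intersection curves $C$ of bounded anticanonical degree. A general one avoids the singular locus, which has codimension at least two. Finally $(K'+\Gamma')\cdot C<0$ and $A'\cdot C\ge0$.

A divisor which is trivial on the fibers of $X'\to Y'$ comes from $Y'$, where a priori it could have many sections. Theorem 2.6 rules this out for divisors orthogonal to $\alpha$.

**3.3. Proposition.** *Let $X\dashrightarrow X'\to Y'$ and $C$ be as in Lemma 3.2. Let $E$ be a pseudo-effective $\mathbf Q$-divisor on $X$ with $\alpha\cdot E\le0$ and $E'\cdot C=0$. Then $E\equiv N_\sigma(E)$.*

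**Proof.** The relative Picard number of $X'/Y'$ is one. By the contraction theorem, after replacing $E$ by a multiple we may assume that $E$ is integral and that $E'$ is linearly equivalent to the pullback of a Cartier divisor from $Y'$. Fix an ample divisor $A$. By 3.1 ii), it suffices to bound $h^0(X,mE+A)$ independently of $m\geq 1$.

By flattening ([V], Lemma 7.3), we can choose smooth projective varieties $W,Y$ and morphisms $p:W\to X$, $f:W\to Y$ as follows. The variety $W$ dominates both $X$ and $X'$ birationally, $f$ is birationally equivalent to $X'\to Y'$, and every prime divisor of $W$ whose image in $Y$ has codimension $\ge2$ is $p$-exceptional. Put

$$L_m=p^*\mathcal O(mE+A),\qquad\mathcal E_m=f_*L_m,\qquad V=H^0(Y,\mathcal E_m)=H^0(X,mE+A).$$

We may assume that $V\ne0$.

*a. The rank of $\mathcal E_m$ is bounded.* Since $X\dashrightarrow X'$ extracts no divisors, sections of $L_m$ on the generic fiber of $f$ inject into sections of $mE'+A'$ on the generic fiber of $X'\to Y'$. There $E'$ is linearly trivial. Hence $\mathrm{rk}\,\mathcal E_m\le r_0$, with $r_0$ independent of $m$. If $Y$ is a point, we are done. Assume now that $\dim Y>0$, and take slopes on $Y$ with respect to the class (2.3).

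*b. The numbers $\mu_{\max}(\mathcal E_m)$ are bounded above.* Let $\partial_1,\dots ,\partial_d$ be the derivations attached to a transcendence basis of $k(W)$ over $k(Y)$. Their field of constants is $k(Y)$, because $f$ has connected fibers. Fix an effective divisor $Z_0$ on $W$ such that each monomial $\partial^I$ takes local regular functions to functions with poles at most $|I|Z_0$.

Let $\mathcal S\subset\mathcal E_m$ be a subsheaf of rank $r\le r_0$. In a local frame of $L_m$, a local basis of $\mathcal S$ becomes a vector $\sigma=(\sigma_1,\dots ,\sigma_r)$ of functions which are linearly independent over $k(Y)$. Consider the $k(W)$-span of the vectors $\partial^I\sigma$ with $|I|\le j$. Once it stops growing with $j$, its annihilator is stable under the $\partial_i$. The annihilator is then defined over $k(Y)$, and so it is zero. Hence the span has dimension $r$ already for $j=r-1$.

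Order the multi-indices so that $|I|$ does not decrease. Keep those $I_1,\dots ,I_r$ for which $\partial^I\sigma$ is independent of the preceding vectors. The determinant $\det(\partial^{I_i}\sigma_j)$ is nonzero. By the Leibniz rule it is multiplied by $h^r$ when $\sigma$ is replaced by $h\sigma$. So it defines a rational section of $L_m^{r}\otimes f^*(\det\mathcal S)^{-1}$.

Over the open set where $\mathcal S$ is locally free, this section has poles at most $r_0^2Z_0$. The complement of that set has codimension $\ge2$, so the divisors lying over it are $p$-exceptional. Push the divisor of the section to $X$ and intersect it with $\alpha$:

$$\deg\mathcal S\ \le\ r\,\alpha\cdot(mE+A)+r_0^2\,\alpha\cdot p_*Z_0 .$$

Since $\alpha\cdot E\le0$, we get

$$\mu_{\max}(\mathcal E_m)\le C_0:=\alpha\cdot A+r_0^2\,\alpha\cdot p_*Z_0,\qquad C_0>0 .$$

*c. The dimension of $V$ is bounded.* Let $\mathcal V_j\subset V\otimes\mathcal O_Y$ be the saturated subsheaf whose fiber at a general point $y$ consists of the sections vanishing at $y$ to order at least $j$. Then $\mathcal V_0=V\otimes\mathcal O_Y$, and $\mathcal V_j=0$ for large $j$. Outside a set of codimension two, the leading Taylor coefficient gives an injection

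$$\mathcal V_j/\mathcal V_{j+1}\hookrightarrow S^j\Omega_Y\otimes\mathcal E_m .$$

Let $r_j'$ be the rank of the left hand side. By Theorem 2.6 b), $\mu_{\max}(\Omega_Y)=-\epsilon$ with $\epsilon>0$. So (2.1) gives

$$0=\deg(V\otimes\mathcal O_Y)\ \le\ \sum_j r_j'\,(C_0-j\epsilon).$$

Put $J=2C_0/\epsilon$. For $j>J$ the factor $C_0-j\epsilon$ is at most $-C_0$. Hence $\sum_{j>J}r_j'\le\sum_{j\le J}r_j'$, and

$$\dim V=\sum_jr_j'\ \le\ 2r_0\sum_{j\le J}\mathrm{rk}\,S^j\Omega_Y .$$

This bound does not depend on $m$.

**3.4. Proof of Theorem 0.2.2.** a). The statement about functions is Lemma 2.4.

Suppose that $X$ is not uniruled. Then $K$ is pseudo-effective. For small rational $\epsilon>0$ the pair $(X,\epsilon P)$ is klt. Since $P$ is nef and not numerically trivial, 3.1 ii) and v) give

$$\kappa(K+\epsilon P)=\kappa_\sigma(K+\epsilon P)\ge\kappa_\sigma(P)\ge1 .$$

This contradicts Proposition 2.1. So $X$ is uniruled.

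If $X$ were not rationally connected, the variety $Y$ of 3.1 i) would have $\deg\Omega_Y\ge0$, contrary to Theorem 2.6 b). Rational connectedness passes from the generic fiber to all smooth fibers.

b), c). Put

$$\rho:=\inf\{\lambda\ge0\mid K+\lambda P\ \text{is pseudo-effective}\}.$$

Since $X$ is uniruled, $0<\rho\le\infty$. We first show that $\rho$ is finite and is attained on a Mori fiber space. A similar approach to pseudo-effective thresholds is used in [DHP].

For rational $\lambda$ with $0<\lambda<\rho$, apply Lemma 3.2. The curve $C$ moves in a covering family and lies in the smooth locus of $X'$. Hence $K'\cdot C$ and $P'\cdot C$ are integers, and $P'\cdot C\ge0$.

If $\rho=\infty$, take $\lambda>c(n)$. Then (3.1) forces $P'\cdot C=0$. Proposition 3.3 gives $P\equiv N_\sigma(P)=0$, which is absurd. So $\rho<\infty$.

Now $K'+\rho P'$ is pseudo-effective, so it is nonnegative on $C$. Together with (3.1), this gives $P'\cdot C>0$ and

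$$\lambda<\frac{-K'\cdot C}{P'\cdot C}\le\rho. \tag{3.2}$$

Only finitely many fractions with numerator at most $c(n)$ exceed $\rho/2$. So for $\lambda$ close enough to $\rho$, the fraction in (3.2) equals $\rho$.

Thus $\rho$ is rational, and $E:=K+\rho P$ satisfies $E'\cdot C=0$. Moreover $\alpha\cdot E=\alpha\cdot K\le0$. By Proposition 3.3, $E\equiv R:=N_\sigma(E)$. The components of $R$ are numerically independent, so its coefficients are rational. On a rationally connected variety, numerical and $\mathbf Q$-linear equivalence coincide. Hence

$$K\sim_{\mathbf Q}R-\rho P .$$

For a suitable $a$ we obtain an $a$-canonical form $\eta$ with divisor $aR-a\rho P$. It is regular on $M$. By Proposition 2.1 it is unique up to a factor from $k$, and by base change it can be chosen over $\mathbf C(B)$.

Finally, $\alpha\cdot R=\alpha\cdot K\le0$, so $\alpha\cdot R=0$. The function $b=\nabla\eta/\eta$ is regular on $M\setminus R$. By Lemma 2.4 it lies in $k$, and therefore in $\mathbf C(B)$. This is (0.3). It implies that the zeroes of $\eta$ in $M$ are invariant under $v$, which completes the proof.

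**3.5. Remarks.** a). Primitivity cannot be dropped. The product of PVI with a Riccati equation is moderate and has nef boundary. Its space of initial conditions is covered by complete rational curves, so it has no pluricanonical forms.

b). A system as in Theorem 0.2.2 preserves no meromorphic contact distribution. Otherwise, for $n=2m+1$, we could normalize a contact form $\vartheta$ by $\vartheta\wedge(d\vartheta)^m=\mathrm{vol}$, and its Reeb direction would be an invariant foliation of rank one. Thus, in Cartan's list of infinite primitive pseudogroups, the general and the contact ones cannot occur. Problem 0.4a asks whether the full volume preserving one can occur when $n>2$.

## References

[BCHM] C. Birkar, P. Cascini, C. Hacon, J. McKernan. *Existence of minimal models for varieties of log general type.* J. Amer. Math. Soc., 23 (2010), 405–468.

[BDPP] S. Boucksom, J.-P. Demailly, M. Păun, T. Peternell. *The pseudo-effective cone of a compact Kähler manifold and varieties of negative Kodaira dimension.* J. Algebraic Geom., 22 (2013), 201–248.

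[Bi] C. Birkar. *Singularities of linear systems and boundedness of Fano varieties.* Ann. of Math., 193 (2021), 347–405.

[BM] F. Bogomolov, M. McQuillan. *Rational curves on foliated varieties.* In: Foliation Theory in Algebraic Geometry, Springer, 2016, 21–51.

[Ca] G. Casale. *Le groupoïde de Galois de $P_1$ et son irréductibilité.* Comment. Math. Helv., 83 (2008), 471–519.

[CL] S. Cantat, F. Loray. *Dynamics on character varieties and Malgrange irreducibility of Painlevé VI equation.* Ann. Inst. Fourier, 59 (2009), 2927–2978.

[CP] F. Campana, M. Păun. *Foliations with positive slopes and birational stability of orbifold cotangent bundles.* Publ. Math. IHÉS, 129 (2019), 1–49.

[De] J.-P. Demailly. *Complex analytic and differential geometry.* Online book, Grenoble, 2012.

[DHP] J.-P. Demailly, C. Hacon, M. Păun. *Extension theorems, non-vanishing and the existence of good minimal models.* Acta Math., 210 (2013), 203–259.

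[GHS] T. Graber, J. Harris, J. Starr. *Families of rationally connected varieties.* J. Amer. Math. Soc., 16 (2003), 57–67.

[GKP] D. Greb, S. Kebekus, T. Peternell. *Movable curves and semistable sheaves.* Int. Math. Res. Not. (2016), 536–570.

[IIS] M. Inaba, K. Iwasaki, M.-H. Saito. *Moduli of stable parabolic connections, Riemann–Hilbert correspondence and geometry of Painlevé equation of type VI, Part I.* Publ. RIMS, 42 (2006), 987–1089.

[JMU] M. Jimbo, T. Miwa, K. Ueno. *Monodromy preserving deformation of linear ordinary differential equations with rational coefficients I.* Physica D, 2 (1981), 306–352.

[M] Yu. Manin. *Sixth Painlevé equation, universal elliptic curve, and mirror of $\mathbf P^2$.* arXiv:alg-geom/9605010.

[N] N. Nakayama. *Zariski-decomposition and abundance.* MSJ Memoirs, vol. 14, 2004.

[O1] K. Okamoto. *Sur les feuilletages associés aux équations du second ordre à points critiques fixes de P. Painlevé.* Japan. J. Math., 5 (1979), 1–79.

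[O2] K. Okamoto. *On the $\tau$-function of the Painlevé equations.* Physica D, 2 (1981), 525–535.

[OA] OpenAI. *Log abundance in characteristic zero.* Preprint, September 2026, github.com/openai/math.

[Ol] M. Olshanetsky. *Painlevé type equations and Hitchin systems.* arXiv:math-ph/9901019.

[Sa] H. Sakai. *Rational surfaces associated with affine root systems and geometry of the Painlevé equations.* Comm. Math. Phys., 220 (2001), 165–229.

[STT] M.-H. Saito, T. Takebe, H. Terajima. *Deformation of Okamoto–Painlevé pairs and Painlevé equations.* J. Algebraic Geom., 11 (2002), 311–362.

[V] E. Viehweg. *Weak positivity and the additivity of the Kodaira dimension for certain fibre spaces.* Adv. Stud. Pure Math., 1 (1983), 329–353.
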